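# One short proof of Ferenczi's two theorems on quotients of hereditarily indecomposable spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferenczi proved that every infinite-dimensional quotient of the Gowers–Maurey space is hereditarily indecomposable (HI), and that some reflexive HI space has a dual which is not HI. We obtain both theorems from one self-contained argument. The second space is defined by adding one line to the definition of the first, and its dual contains an unconditional basic sequence.

## 1. Introduction

Scalars are real or complex, and subspaces are closed. An infinite-dimensional Banach space is *HI* if no two of its infinite-dimensional subspaces form a topological direct sum. It is *QHI* if all its infinite-dimensional quotients are HI. Gowers and Maurey [GM] constructed the first HI space, $X_{GM}$. Ferenczi [F1] proved the following.

**Theorem A.** *$X_{GM}$ is QHI, and so is its dual.*

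**Theorem B.** *There is a reflexive HI space whose dual is not HI. This space is not QHI.*

### Previous proofs

The only proof of Theorem A that I know is Ferenczi's. It transfers $\ell_1$-averages and rapidly increasing sequences to quotients, and then uses the upper estimates of [GM]. For Theorem B, Ferenczi constructs two further spaces with a common subspace. He proves that they are HI and that their quotients by this subspace are totally incomparable, and then forms their push-out.

Stronger forms of Theorem B are known, with considerably longer proofs. Argyros and Felouzis [AF] showed that $\ell_p$, $1<p<\infty$, is a quotient of a reflexive HI space. Argyros and Raikoftsalis [AR] extended this to all separable reflexive spaces. Argyros and Tolias [AT] constructed a reflexive HI space whose dual is saturated with unconditional basic sequences.

### What is new

For $P\subset\mathbb N$, we define $X_P$ by adding one rule to the Gowers–Maurey construction: *the signs of a norming functional supported in $P$ may be changed.* Thus $X_\emptyset=X_{GM}$. Let $Z$ be the subspace of vectors in $X_P$ that vanish on $P$.

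**Main Theorem.** *The space $X_P$ is reflexive, and $(e_n^*)_{n\in P}$ is unconditional in $X_P^*$. If $Y\subset Z$ is a subspace with $\dim Z/Y=\infty$, then $X_P/Y$ is HI.*

If $P=\emptyset$, then $Z=X_{GM}$, so $X_{GM}$ is QHI. Being QHI means that no subspace of a quotient is decomposable, and this property is self-dual for reflexive spaces. This gives Theorem A.

If $P$ is the set of even integers, taking $Y=0$ shows that $X_P$ is HI. But $Z^\perp=[e_n^*:n\in P]$ has an unconditional basis, and so does its dual $X_P/Z$. This gives Theorem B.

The contribution is the proof, which has three simplifications.

1. The extra rule replaces the two auxiliary spaces, the incomparability argument and the push-out. It is handled by estimating a *set* of vectors at once.
2. One direct induction (Lemma 2) supplies the upper estimates. It needs neither the Schlumprecht class of functions nor the concave submultiplicative envelopes of [GM].
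3. Quotients are handled by weak compactness and one numerical sequence (Lemmas 4 and 5). No notion of successive or rapidly increasing vectors in a quotient is needed.

No lemma of [F1] or [GM] is assumed, not even that $X_{GM}$ is reflexive or HI. We use Hahn–Banach, weak sequential compactness, and James's criterion that a space with a shrinking, boundedly complete basis is reflexive [LT, 1.b.5]. Section 6, which is not needed for the theorems above, recovers the refinement in the appendix of [F1].

Several ideas are borrowed. The three-level scheme is that of [GM], which builds on Schlumprecht's rapidly increasing sequences [S], Maurey–Rosenthal coding [MR] and James's blocking argument [J]. From [F1] come the subtraction of weak limits, the use of functionals close to $Y^\perp$, and the use of infinitely many rational choices to make a code large. Lemma 2 is related to the tree estimates for mixed Tsirelson spaces (see [ATo]). Auxiliary terms from a coordinate subspace also occur in the special sequences of [AM].

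## 2. The space

Elements of $c_{00}$ serve both as vectors and as functionals. The letters $E,F,I$ denote finite intervals of integers, and $Ex$ is the restriction of $x$ to $E$. We write $x<y$, and call $x,y$ *successive*, if both are nonzero and $\max\operatorname{supp}x<\min\operatorname{supp}y$. For a sequence of signs $s\in\{-1,1\}^{\mathbb N}$, we write $sx$ for the coordinatewise product.

Let $f(t)=\log_2(t+1)$. For $t,t'\ge1$ we have the elementary inequalities $f(tt')\le f(t)f(t')$ and $f(t^{1/4})\ge f(t)/4$. Fix $J=\{j_1<j_2<\cdots\}\subset\mathbb N$ such that
$$f(j_1)>256,\qquad f(n)\ge 2m^2\quad\text{whenever } m<n \text{ are in } J.$$
In particular, $f(N)\le N^{1/4}$ for $N\in J$. Put $K=\{j_1,j_3,\dots\}$ and $L=\{j_2,j_4,\dots\}$.

Let $\mathbf Q$ consist of the elements of $c_{00}$ with rational (or complex rational) coordinates of modulus at most $1$. Fix an injection $\sigma$ from the finite successive sequences in $\mathbf Q$ into $L$, with
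$$\sigma(g_1,\dots,g_i)>|\operatorname{supp}(g_1+\dots+g_i)|.$$
The Gowers–Maurey parameters satisfy these requirements.

Let $D$ be the smallest absolutely convex subset of $c_{00}$ that contains every $e_n^*$ and obeys the following rules.

* **(D1)** If $\varphi\in D$, then $E\varphi\in D$ for every $E$.
* **(D2)** If $m\ge2$ and $\varphi_1<\dots<\varphi_m$ are in $D$, then $f(m)^{-1}\sum\varphi_j\in D$. This functional is called an *$m$-form*.
* **(D3)** Let $k\in K$ and let $g_1<\dots<g_k$ be in $\mathbf Q$. Suppose each $g_i$ is an $M_i$-form, where $M_1=j_{2k}$ and $M_{i+1}=\sigma(g_1,\dots,g_i)$. Then $f(k)^{-1/2}\sum g_i\in D$. The sequence and this functional are called *special of length $k$*.
* **(D4)** If $\varphi\in D$ is supported in $P$, then $s\varphi\in D$ for every sequence of signs $s$.

Let $X=X_P$ be the completion of $c_{00}$ under $\|x\|=\sup_{\varphi\in D}|\varphi(x)|$. Rules (D1)–(D3) are the norming-set definition of $X_{GM}$ in [GM, §3]. (Nothing below changes if $D$ is also required to be closed on each finite interval.)

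The unit vectors form a normalized basis of $X$, and $\|Ex\|\le\|x\|$. By the bipolar theorem on a finite interval, every $\varphi\in c_{00}$ of dual norm less than $1$ belongs to $D$. Consequently, for functionals in $c_{00}$,
$$\|s\varphi\|=\|\varphi\|\quad\text{if }\operatorname{supp}\varphi\subset P,\tag{1}$$
$$\|\varphi_1+\dots+\varphi_m\|\le f(m)\max_j\|\varphi_j\|\quad\text{if }\varphi_1<\dots<\varphi_m.\tag{2}$$
Equation (1) is the unconditionality asserted in the Main Theorem.

In a special sequence, $M_i\le|\operatorname{supp}g_i|<M_{i+1}$. Let $(g_i)$ and $(h_j)$ be special sequences of the same length, with associated integers $(M_i)$ and $(M'_j)$. Since $\sigma$ is injective,
$$M_i=M'_j\quad\Longrightarrow\quad i=j\ \text{ and }\ g_l=h_l\text{ for all }l<i.\tag{3}$$

## 3. The upper estimate

We use two properties of a set $V\subset c_{00}$.

* $V$ is **stable** if, for each $v\in V$ and each sequence of signs $s$, some $v'\in V$ agrees with $sv$ on $P$.
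* $V$ is **$\varepsilon$-flat on $I$**, where $0<\varepsilon\le1$, if its members are supported in $I$ and there is a probability measure $\mu$ on $I$ such that $\|Ev\|\le\mu(E)+\varepsilon$ for all $v\in V$ and all $E$.

Sums and scalar multiples of stable sets are stable. If $P=\emptyset$, every set is stable. Members of a flat set have norm at most $2$.

An **$n$-box on $I$** is a set
$$\Big\{\frac1n\sum_{l=1}^n u_l:\ \operatorname{supp}u_l\subset F_l,\ \|u_l\|\le1\Big\},$$
where $F_1<\dots<F_n$ are nonempty subintervals of $I$.

**Lemma 1.** *An $n$-box on $I$ is stable and $1/n$-flat on $I$.*

*Proof.* Let $\mu$ give mass $1/n$ to each point $\max F_l$. An interval $E$ meets at most one $F_l$ without containing its maximum. This proves flatness.

Let $u$ be supported in $F_l$, with $\|u\|\le1$. By (1), the linear form $\varphi\mapsto\varphi(su)$ has norm at most $1$ on the functionals supported in $F_l\cap P$. Extend it by Hahn–Banach to all functionals supported in $F_l$. The extension is a vector $u'$ supported in $F_l$, with $\|u'\|\le1$ and $u'=su$ on $P$. This proves stability. ∎

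A functional $\varphi=\omega^{-1}(\varphi_1+\dots+\varphi_m)$ produced by (D2) or (D3) is said to have *type* $(m,\omega)$. Thus $\omega=f(m)$ or $\omega=\sqrt{f(m)}$, respectively. Let $E_j$ be the intersection of $E$ with the smallest interval containing $\operatorname{supp}\varphi_j$. The $E_j$ are disjoint, so at most $|I|$ of them meet $I$. Hence, for $v$ in an $\varepsilon$-flat set on $I$,
$$|\varphi(Ev)|\le\frac1\omega\sum_j\|E_jv\|\le\frac{\mu(E)}{\omega}+\frac{\varepsilon\min(m,|I|)}{\omega}.\tag{4}$$

Suppose that $V_i$ is $\varepsilon_i$-flat on $I_i$, with measure $\mu_i$, where $I_1<\dots<I_N$. We call $V_1,\dots,V_N$ **rapid** if
$$\varepsilon_{i+1}\le\frac1{NR_i}\quad(i<N),\qquad\text{where }R_i=2^{(N\max I_i)^2}.$$

**Lemma 2.** *Let $N\in J$, let $V_1,\dots,V_N$ be rapid, and put $\mu=\sum\mu_i$. Let $V\subset V_1+\dots+V_N$ be stable.*

*(a) If $\varphi$ has type $(m,\omega)$, then $|\varphi(Ev)|\le\mu(E)/\omega+3$ for all $v\in V$ and all $E$.*

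*(b) Suppose that $|\psi(Ev)|\le3$ for all $v\in V$, all $E$ and all special functionals $\psi$ of length $N$. (This is vacuous if $N\in L$.) Then*
$$\|Ev\|\le\frac{4\mu(E)}{f(N)}+3\sqrt N\qquad\text{for all }v\in V\text{ and all }E.$$

*Proof.* (a) Write $v=\sum v_i$ with $v_i\in V_i$, and apply (4) to each $v_i$. Suppose that the last term of (4) exceeds $1/N$ for the index $i$. Then $m>1/(N\varepsilon_i)$ and $\sqrt{f(m)}\le\omega<N|I_i|$. Thus $R_{i-1}<m<R_i$, with $R_0=0$. This happens for at most one $i$, and for that index we use $|\varphi(Ev_i)|\le2$ instead. Summing gives (a).

(b) Call all types *allowed*, except the type of the special functionals of length $N$. For $t\ge1$ define
$$H(t)=\inf\{\omega_1\cdots\omega_d:\ (m_1,\omega_1),\dots,(m_d,\omega_d)\text{ are allowed and }m_1\cdots m_d>t\}.$$
For an allowed type $(m,\omega)$, we have $H(t)\le\omega$ if $m>t$, and $H(t)\le\omega H(t/m)$ if $m\le t$. We claim that every $\varphi\in D$ satisfies
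$$|\varphi(Ev)|\le\frac{\mu(E)}{H(t)}+3t\qquad\text{for all }t\ge1,\ v\in V\text{ and }E.\tag{5}$$

Let $D'$ be the set of $\varphi\in D$ satisfying (5). It is absolutely convex, contains every $e_n^*$, and is closed under (D1). It is closed under (D4) by stability, since $(s\varphi)(Ev)=\varphi(Ev')$ when $\varphi$ is supported in $P$.

For (D2) and (D3), let $\varphi=\omega^{-1}\sum_{j\le m}\varphi_j$ with all $\varphi_j\in D'$. If $\varphi$ is special of length $N$, then (5) holds by hypothesis. Otherwise its type is allowed. For $t<m$, (5) follows from (a). For $t\ge m$, apply (5) to each $\varphi_j$, with $E_j$ and $t/m$:
$$|\varphi(Ev)|\le\frac1\omega\sum_{j=1}^m\Big(\frac{\mu(E_j)}{H(t/m)}+\frac{3t}m\Big)\le\frac{\mu(E)}{H(t)}+3t.$$
By minimality, $D'=D$.

It remains to check that $H(\sqrt N)\ge f(N)/4$. Take allowed types with $m_1\cdots m_d>\sqrt N$. There are three cases.

* The $m_i$ from (D2) have product at least $N^{1/4}$. By submultiplicativity, their $\omega_i$ have product at least $f(N^{1/4})\ge f(N)/4$.
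* Some $m_i$ from (D3) exceeds $N$. Then $\omega_i\ge N\ge f(N)$.
* Neither holds. Then the $m_i$ from (D3), say $r$ in number, have product at least $N^{1/4}$. Each lies in $J$ below $N$, so is at most $f(N)$. Thus $f(N)^{4r}\ge N$. Their $\omega_i$ exceed $16$, so have product at least $2^{4r}\ge N^{1/\log_2f(N)}\ge f(N)$.

The last inequality holds because $\log_2N\ge f(N)-1\ge(\log_2f(N))^2$ when $f(N)>256$. ∎

For $M\in L$, an **$M$-set on $I$** is a set
$$U=\frac{f(M)}{4M}(B_1+\dots+B_M),$$
where $B_1,\dots,B_M$ is a rapid sequence of boxes on subintervals of $I$. It is stable and absolutely convex.

**Lemma 3.** *An $M$-set $U$ on $I$ is $M^{-1/4}$-flat on $I$. If $g$ is an $m$-form with $m\in L\setminus\{M\}$, then*
$$|g(Eu)|\le\frac2{f(\min(m,M))}\qquad\text{for all }u\in U\text{ and all }E.$$

*Proof.* Lemma 2(b) gives $\|Eu\|\le\mu(E)/M+f(M)/\sqrt M$, which proves flatness. If $m<M$, then $m\le f(M)\le M^{1/4}$, and (4) gives $|g(Eu)|\le2/f(m)$. If $m>M$, then $f(m)\ge M$, and Lemma 2(a) gives $|g(Eu)|\le f(M)/M\le2/f(M)$. ∎

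**Corollary.** *$X$ is reflexive.*

*Proof.* By (D1) and (D2), successive vectors satisfy $\|\sum_{l\le m}u_l\|\ge f(m)^{-1}\sum_{l\le m}\|u_l\|$. So the basis is boundedly complete.

If it were not shrinking, there would be a norm-one functional $\varphi$ and successive unit vectors $u_l$ with $\varphi(u_l)\ge\delta>0$. For any $M\in L$, we can choose $M$ averages of the $u_l$ that lie in a rapid sequence of boxes. This gives a member $u$ of an $M$-set with $\delta f(M)/4\le\varphi(u)\le2$, which is impossible for large $M$. ∎

## 4. Averages in a quotient

Fix a subspace $Y\subset X$, with quotient map $q:X\to X/Y$. We identify $(X/Y)^*$ with $Y^\perp$.

**Lemma 4.** *Let $(w_i)$ be weakly null in $X/Y$, with $\|w_i\|\to\beta>0$. After passing to a subsequence, there are $z_i\in X$, $\psi_i\in Y^\perp$ and intervals $F_1<F_2<\cdots$ such that*
$$qz_i=w_i,\qquad\|z_i\|\le3\beta,\qquad\|\psi_i\|\le2,\qquad\psi_i(w_i)\to\beta,$$
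$$\|z_i-F_iz_i\|+\|\psi_i-F_i\psi_i\|\to0.$$

*Proof.* For large $i$, choose a lift $z_i'$ of $w_i$ of norm at most $3\beta/2$, and a norm-one $\psi_i'\in Y^\perp$ with $\psi'_i(w_i)=\|w_i\|$. Pass to a subsequence along which these converge weakly, to $z$ and $\psi$. Then $qz=0$, $\psi\in Y^\perp$ and $\psi(w_i)\to0$.

Put $z_i=z_i'-z$ and $\psi_i=\psi_i'-\psi$. Both sequences are weakly null. Since $(e_n)$ and $(e_n^*)$ are bases of $X$ and $X^*$, a gliding hump gives the intervals along a further subsequence. ∎

In the next two lemmas, $W\supset Y$ is a subspace with $\dim W/Y=\infty$, and $r\in\mathbb N$ and $\eta>0$ are arbitrary.

**Lemma 5.** *For every $n\ge2$ there are an interval $I>r$, a member $x$ of an $n$-box on $I$, and a functional $\varphi$ supported in $I$, such that*
$$\|\varphi\|<1,\qquad\varphi(x)>\tfrac1{20},\qquad\operatorname{dist}(x,W)<\eta,\qquad\|\varphi|_Y\|<\eta.$$
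*If $W=Z$, we can take $x\in Z$.*

*Proof.* The reflexive space $W/Y$ contains a normalized weakly null sequence $(w_i)$. Pass to the subsequence given by Lemma 4. Write $w_A=\sum_{i\in A}w_i$, and define
$$\lambda(m)=\liminf_{|A|=m,\ \min A\to\infty}\|w_A\|.$$
For fixed $m=|A|$ and $\min A\to\infty$, the functional $\sum_{i\in A}\psi_i$ has norm at most $2f(m)+o(1)$, by (2). Its value at $w_A$ tends to $m$, because the $F_i$ are disjoint. Hence $m/(2f(m))\le\lambda(m)\le m$. It follows that, for some $m$,
$$\lambda(nm)\ge\tfrac n2\lambda(m).$$
Otherwise $\lambda(n^d)\le(n/2)^d$, and so $2^d\le2f(n^d)$, for all $d$, which is false.

Choose $m$-element sets $A_1<A_2<\cdots$ with $\|w_{A_l}\|\to\lambda(m)$. Apply Lemma 4 to the weakly null sequence $w_{A_l}/(3\lambda(m))$. After relabelling, we obtain lifts $u_l\in W$ with $\|u_l\|\le1$, and successive intervals $F'_l$ with $\|u_l-F'_lu_l\|\to0$. The vectors
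$$x_p=\frac1n\sum_{l=p+1}^{p+n}F'_lu_l$$
lie in $n$-boxes and are weakly null. They lie in $Z$ if $W=Z$. Moreover,
$$\operatorname{dist}(x_p,W)\to0,\qquad\liminf_p\|qx_p\|\ge\frac{\lambda(nm)}{3n\lambda(m)}\ge\frac16.$$

Apply Lemma 4 to a subsequence of $(qx_p)$ whose norms converge. Along a further subsequence we get $\chi_p\in Y^\perp$ and successive intervals $F''_p$ with
$$\|\chi_p\|\le2,\qquad\lim\chi_p(x_p)\ge\tfrac16,\qquad\|\chi_p-F_p''\chi_p\|\to0.$$
Take $p$ large, and let $I>r$ contain $F''_p$ and $F'_{p+1},\dots,F'_{p+n}$. Then $\|\chi_p-I\chi_p\|\le2\|\chi_p-F''_p\chi_p\|$ is small. So $x=x_p$ and a suitable unimodular multiple $\varphi$ of $I\chi_p/3$ have the required properties. ∎

**Lemma 6.** *For every $M\in L$ there are an interval $I>r$, an $M$-set $U$ on $I$, a vector $y\in U$, and infinitely many $M$-forms $g\in\mathbf Q$ supported in $I$, such that*
$$|g(y)|>\tfrac1{80},\qquad\operatorname{dist}(y,W)<\eta,\qquad\|g|_Y\|<\eta.$$
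*If $W=Z$, we can take $y\in Z$.*

*Proof.* Apply Lemma 5 $M$ times, on successive intervals and with $\eta/M$ in place of $\eta$. Each time, take $n$ large enough to make the sequence of boxes rapid. From the resulting pairs $(x_i,\varphi_i)$, form
$$y=\frac{f(M)}{4M}\sum_{i=1}^Mx_i,\qquad g=\frac1{f(M)}\sum_{i=1}^M\varphi_i.$$
The three required inequalities hold. They persist, as do the inequalities $\|\varphi_i\|<1$, under small perturbations of the nonzero coordinates of the $\varphi_i$. Infinitely many such perturbations give $g\in\mathbf Q$. ∎

## 5. Proof of the Main Theorem

Let $Y\subset Z$ with $\dim Z/Y=\infty$. Let $W_1/Y$ and $W_2/Y$ be infinite-dimensional subspaces of $X/Y$. Put $W_3=Z$, and extend $(W_i)$ with period $3$. Fix $k\in K$.

**The construction.** Apply Lemma 6 to $W_1,\dots,W_k$ in turn, with $\eta=k^{-2}$. We obtain intervals $I_1<\dots<I_k$, $M_i$-sets $U_i$ on $I_i$, vectors $y_i\in U_i$ and $M_i$-forms $g_i$, where we take
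$$M_1=j_{2k},\qquad M_{i+1}=\sigma(g_1,\dots,g_i).$$
Once $I_i$ is fixed, there are infinitely many choices of $g_i$. Since $\sigma$ is injective, we can make $M_{i+1}$ as large as we wish. By Lemma 3, we can therefore arrange that $U_1,\dots,U_k$ is rapid. The sequence $(g_i)$ is special.

Put $\hat y_i=y_i/g_i(y_i)$. Then $\hat y_i\in80U_i$ and $g_l(\hat y_i)=\delta_{li}$, and $\hat y_i\in Z$ when $3\mid i$. With $p=\lfloor k/3\rfloor$, set
$$a=\sum_{j=1}^p\hat y_{3j-2},\qquad b=\sum_{j=1}^p\hat y_{3j-1}.$$
Both $\operatorname{dist}(a,W_1)$ and $\operatorname{dist}(b,W_2)$ are at most $80/k<1$.

**The sum is large modulo $Y$.** The functional $G=f(k)^{-1/2}\sum g_i$ belongs to $D$, and $\|G|_Y\|\le1/k$. A point $y\in Y$ nearest to $a+b$ has $\|y\|\le2\|a+b\|\le320k$. Hence
$$\|q(a+b)\|\ge|G(a+b-y)|\ge\frac{2p}{\sqrt{f(k)}}-320.\tag{6}$$

**The difference is small.** Let $V$ be the set of sums $v=v_1+\dots+v_{3p}$ such that, for every $j\le p$,
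$$v_{3j-2}\in\tfrac1{320}U_{3j-2},\qquad v_{3j-1}\in\tfrac1{320}U_{3j-1},\qquad v_{3j}\in U_{3j}\cap Z,$$
$$g_{3j-2}(v_{3j-2})+g_{3j-1}(v_{3j-1})+g_{3j}(v_{3j})=0.\tag{7}$$
Then $V\subset U_1+\dots+U_k$, and $(a-b)/C\in V$ for $C=80\cdot320$. We check the two hypotheses of Lemma 2(b).

*Stability.* Given $v$ and $s$, use the stability of $U_i/320$ to replace each $v_i$ with $3\nmid i$ by a vector $v_i'$ that agrees with $sv_i$ on $P$. Restore (7) by setting
$$v'_{3j}=-\big(g_{3j-2}(v'_{3j-2})+g_{3j-1}(v'_{3j-1})\big)\,\hat y_{3j}.$$
The coefficient has modulus at most $4/320=1/80$, so $v'_{3j}\in U_{3j}\cap Z$. Both $v_{3j}$ and $v'_{3j}$ vanish on $P$. Thus $v'=\sum v_i'$ lies in $V$ and agrees with $sv$ on $P$.

*Special functionals of length $k$.* Let $\psi=f(k)^{-1/2}\sum h_j$ be one, let $v\in V$, and let $E$ be an interval. Let $d\in\{0,\dots,k\}$ be maximal such that $h_j=g_j$ for all $j\le d$. Then
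$$\sum_{j\le d}h_j(Ev)=\sum_{i\le3p}g_i(E'v_i),$$
where $E'=E\cap[1,\max I_d]$, or $E'=\emptyset$ if $d=0$. By (7), a triple supported inside $E'$ contributes $0$. So does a triple supported outside $E'$. At most two triples remain, and each term has modulus at most $2$. This sum therefore has modulus at most $12$.

For $j>d$, (3) shows that $h_j$ is an $M'_j$-form with $M'_j\ne M_i$, except possibly when $i=j=d+1$. The exceptional term $|h_j(Ev_i)|$ is at most $2$. By Lemma 3, each of the others is at most $2/f(j_{2k})\le k^{-2}$. Altogether,
$$|\psi(Ev)|\le\frac{12+2+1}{\sqrt{f(k)}}<1.$$

Lemma 2(b), with $N=k$, now gives
$$\|a-b\|\le C\Big(\frac{4k}{f(k)}+3\sqrt k\Big).\tag{8}$$

**Conclusion.** Choose $a'\in W_1/Y$ and $b'\in W_2/Y$ within distance $1$ of $qa$ and $qb$. By (6) and (8),
$$\frac{\|a'-b'\|}{\|a'+b'\|}=O\big(f(k)^{-1/2}\big)\longrightarrow0\qquad(k\to\infty,\ k\in K).$$
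So $W_1/Y$ and $W_2/Y$ do not form a topological direct sum, and $X/Y$ is HI. Together with (1) and the Corollary, this proves the Main Theorem, and hence Theorems A and B. ∎

## 6. Supplement: exactly $n$ summands in the dual

The appendix of the arXiv version of [F1] sketches, for each $n$, a reflexive HI space whose dual is indecomposable and $HD_n$. The latter means that it contains a direct sum of $n$ infinite-dimensional subspaces, but not of $n+1$. Our construction gives this too. As in [F1], we use the fact that a direct sum of $n$ HI spaces is $HD_n$ [F2].

Partition the set $P$ of even integers into infinite sets $P_1,\dots,P_n$. In (D4), in (1) and in the definition of stability, allow only signs that are constant on each $P_i$. Sections 3–5 apply unchanged. So $X$ is reflexive and HI, which makes $X^*$ indecomposable. By (1),
$$Z^\perp=T_1\oplus\dots\oplus T_n,\qquad T_i=[e_m^*:m\in P_i].$$

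*Each $T_i$ is HI.* Let $Z_i$ consist of the vectors vanishing on $P_i$, and let $Y\supset Z_i$ have infinite codimension in $X$. Repeat Section 5 with $W_3=X$, dropping the requirement $v_{3j}\in Z$. Only the stability of $V$ needs a new reason.

The $g_l$ are supported in $P_i$, because Lemmas 5 and 6 build them from elements of $Y^\perp$ without enlarging supports. Use the stability of $U_l$ to replace *every* $v_l$ by a vector $v_l'$ agreeing with $sv_l$ on $P$. This multiplies all the numbers $g_l(v_l)$ by the same sign, so (7) is preserved. Hence $X/Z_i$ is QHI, and its dual $T_i$ is HI. Therefore $Z^\perp$ is $HD_n$.

*$X^*$ is $HD_n$.* No infinite-dimensional $T\subset X^*$ forms a direct sum with $Z^\perp$. Otherwise $T\oplus Z^\perp=Y^\perp$ for some $Y\subset Z$ with $\dim Z/Y=\infty$, and $X/Y$ would be decomposable. So every infinite-dimensional subspace of $X^*$ contains a normalized basic sequence whose distances to $Z^\perp$ tend to $0$ as fast as we wish. By the principle of small perturbations, a direct sum of $n+1$ infinite-dimensional subspaces of $X^*$ would give one in $Z^\perp$, which is impossible. ∎
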